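# ABSOLUTE CONTINUITY AND GOODNESS-OF-FIT TESTING FOR POISSON CLUSTER PROCESSES

Claude

*Autonomous unpublished manuscript*

We study Poisson cluster processes in which the points are observed and their grouping into clusters is not. For clusters of bounded size we give necessary and sufficient conditions for two such laws to be singular, and for one to be absolutely continuous with respect to the other. We work under a nondegeneracy assumption that cannot be omitted. The criterion is the finiteness of an explicit quadratic functional of the factorial cumulants.

The same functional determines the Hellinger distance, up to constants that depend neither on the state space nor on the intensities. Two-sided bounds also hold for unbounded clusters, including Neyman–Scott processes. As an application, goodness-of-fit testing at Hellinger distance $\varepsilon$, on $d$ sites and with clusters of at most $r$ points, has minimax sample size of order $d^{r/2}/\varepsilon^2$.

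**1. Introduction.** Let $E$ be a locally compact, second countable Hausdorff space. A *Poisson cluster process* on $E$ is a superposition

$$\eta=\sum_{B\in\xi}B, \tag{1}$$

where $\xi$ is a Poisson process, with intensity $\nu$, on the space of nonempty finite configurations of $E$. Multiple points are allowed, and $\eta$ is assumed to have locally finite intensity. Only $\eta$ is observed.

Let $\nu_j$ be the symmetric measures on $E^j$ such that $\int f\,d\nu=\sum_j \frac1{j!}\int f\,d\nu_j$. The factorial cumulant measures and factorial moment measures of $\eta$ are (see [6])

$$\kappa_j=\sum_{i\ge0}\frac1{i!}\,\nu_{j+i}(\,\cdot\times E^i),\qquad \rho_j=\sum_{\pi}\bigotimes_{b\in\pi}\kappa_{|b|}, \tag{2}$$

where $\pi$ runs over the partitions of $\{1,\dots,j\}$. Put also $\rho_j^\circ=\sum_\pi\bigotimes_{b\in\pi}\nu_{|b|}$. Thus $\rho_j$ is the intensity of all $j$-tuples of points, and $\rho_j^\circ$ is the intensity of those that are unions of complete clusters.

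We consider two classes of laws, with $M\ge1$. The class $\mathcal K(r,M)$ of processes with *bounded clusters* is defined by

$$\nu_j=0\quad (j>r),\qquad \rho_j\le M^j\rho_j^\circ\quad(j\le r). \tag{3}$$

For a suitable $M$, the second condition holds in each of the following cases.

- Each point of an arbitrary process with bounded clusters is missed, independently, with probability at least $\delta>0$. Then $\kappa_j\le\delta^{-r}\nu_j$.
- The process is Gauss–Poisson ($r=2$, see [17]) and $\nu_1\ge\delta\kappa_1$.
- The correlation functions $d\rho_j/d\kappa_1^{\otimes j}$, $j\le r$, are bounded and $\nu_1\ge\delta\kappa_1$.

The class $\mathcal E(M)$, which allows *unbounded clusters*, is defined by

$$\sum_{i\ge0}\frac{2^i}{i!}\,\kappa_{j+i}(\,\cdot\times E^i)\le M^j\nu_j\qquad(j\ge1). \tag{4}$$

Suppose that each cluster is, given its parent, a Poisson process of total mass at most $\lambda_0$, as in Neyman–Scott and shot-noise Cox models. Then (4) holds with $M=e^{3\lambda_0}$.

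Our first problem is to decide when two laws $P,P'$ in one of these classes are singular, when $P\ll P'$, and how large $H^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$ is. Primes always refer to $P'$. The answer involves the following functional.

DEFINITION 1. For $z>0$, let

$$J(z)=\sum_{j\ge1}\frac{z^j}{j!}\int_{E^j}\left(\frac{d(\kappa_j'-\kappa_j)}{d(\rho_j+\rho_j')}\right)^2d(\rho_j+\rho_j'). \tag{5}$$

We write $J=J(1)$.

Criteria for absolute continuity are classical for product measures (Kakutani [15]) and Gaussian measures (Feldman [9], Hájek [11]). They are also known for processes with independent increments (Skorokhod [20]) and Poisson processes (Brown [4], Takahashi [22]). For more general infinitely divisible laws, Gikhman and Skorokhod [10] and Briggs [3] give sufficient conditions by comparing the Lévy measures. In model (1) this amounts to comparing the unobserved processes $\xi$ and $\xi'$, and it requires $\int(\sqrt{d\nu}-\sqrt{d\nu'})^2<\infty$. That condition is far from necessary, as Corollary 2 shows. We know of no earlier necessary and sufficient condition for the classes above, even for a Gauss–Poisson process against a Poisson process. The obstacle is that the likelihood is a sum over all partitions of the data.

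The closest results concern hidden pairs. Bai and Hsing [2] and Jiao, Wu and Xu [14] find when the dependence in a broken sample can be detected, in terms of the spectrum of a likelihood ratio operator. Wee and Mao [23] and Addario-Berry et al. [1] find the detection threshold for a matching planted in a random graph. These papers test a particular pair model against independence. Houssineau, Jasra and Singh [12] study the loss of Fisher information in related multi-object observation models. Here both laws are arbitrary members of the class, and the clusters need not be pairs.

Our second problem is goodness-of-fit testing when $E$ has $d$ points. Then $\eta$ is a compound Poisson vector in $\mathbb Z_+^d$. Compound Poisson models describe, for instance, the synchronous firing of neurons (Ehm, Staude and Rotter [8]).

DEFINITION 2. For $P\in\mathcal K(r,M)$, let $n^*(P,\varepsilon)$ be the least $n$ for which some test $\phi$, possibly randomized and based on $n$ independent copies of $\eta$, satisfies

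$$P^{\otimes n}(\phi=1)+\sup_{P'\in\mathcal K(r,M):\,H(P,P')\ge\varepsilon}P'^{\otimes n}(\phi=0)\le\tfrac12 .$$

Section 2 introduces the statistics. Section 3 states the criteria and shows that a large $J$ separates the two laws. Section 4 treats goodness-of-fit testing. Section 5 proves the lower bounds on the testing error and completes all the proofs. Throughout, $c$ and $C$ are positive constants that depend only on $r$ and $M$, and $0/0=0$.

**2. Methodology.** We take $P$ and $P'$ in the same class, and put $r=\infty$ for $\mathcal E(M)$. Both classes increase with $M$. We may therefore assume $M\ge3$, and $M\ge3^r$ when $r<\infty$.

*Reduction to a finite space.* Choose relatively compact Borel sets $W_m\uparrow E$ and nested finite partitions of the $W_m$ whose cells generate the Borel sets. The cell counts at stage $m$ form a cluster process on a finite set. Its measures $\kappa_j$ and $\rho_j$ are the images of the restrictions of the original ones to $W_m^j$, while its $\nu_j$ dominates the corresponding image. It therefore belongs to the same class.

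By Jensen's inequality and martingale convergence, the values of $J(z)$, of $H$ and of the total variation distance at stage $m$ increase to their values on $E$. It is thus enough to prove inequalities between these quantities for finite $E$, with constants that do not depend on $E$. We assume that $E$ is finite in all computations.

*Notation.* Functions of a finite configuration $A$ are identified with symmetric functions of its points, and

$$\int f(A)\,dA=\sum_{j\ge0}\frac1{j!}\sum_{y\in E^j}f(y_1,\dots,y_j).$$

In sums over subsets or partitions of $A$, its $|A|$ points are treated as distinct. We repeatedly use the identity

$$\int\sum_{A\subset B}h(A,B-A)\,dB=\iint h(A,A')\,dA\,dA'.$$

Following Ruelle [19], let $(f*g)(B)=\sum_{A\subset B}f(A)g(B-A)$. If $\varphi(\emptyset)=0$, let $\exp_*\varphi(A)$ be the sum of $\prod_{B\in\pi}\varphi(B)$ over the partitions $\pi$ of $A$, with value 1 at $\emptyset$. Then $\exp_*(\varphi+\psi)=\exp_*\varphi*\exp_*\psi$, and

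$$\int f\exp_*\varphi=\sum_{j\ge0}\frac1{j!}\int f(A_1+\dots+A_j)\prod_{i\le j}\varphi(A_i)\,dA_i. \tag{6}$$

For $\varphi\ge0$ we also have

$$\exp_*\varphi(A+A')\ge\exp_*\varphi(A)\,\exp_*\varphi(A'). \tag{7}$$

In this notation $\kappa(A)=\int\nu(A+A')\,dA'$ for $A\neq\emptyset$, and $\rho=\exp_*\kappa$, $\rho^\circ=\exp_*\nu$. Both classes satisfy

$$\int2^{|A'|}\kappa(A+A')\,dA'\le M^{|A|}\kappa(A),\qquad A\ne\emptyset. \tag{8}$$

For $\mathcal E(M)$ this follows from (4) and $\nu\le\kappa$. For $\mathcal K(r,M)$ the left side equals $\int3^{|A'|}\nu(A+A')\,dA'\le3^r\kappa(A)$. In particular $\int 2^{|A|}\kappa<\infty$, and $|\eta|$ has moments of all orders.

*The statistics.* Let $N_\eta(y_1,\dots,y_j)$ count the ordered tuples of distinct points of $\eta$ located at $(y_1,\dots,y_j)$, with $N_\eta(\emptyset)=1$. Its mean under $P'$ is $\rho'$. We remove the contribution of $P$ by a deconvolution in the algebra above:

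$$X=N_\eta*\exp_*(-\kappa),\qquad T_f=\int fX, \tag{9}$$

where $f$ vanishes on configurations above some size. Put $\Delta=\kappa'-\kappa$ and $Y=\exp_*\Delta$. Then $\mathbb E'X=Y$, whereas $\mathbb EX$ is the indicator of $\emptyset$.

Let $\nabla_yF(\eta)=F(\eta+\delta_y)-F(\eta)$ and $\nabla_A=\prod_{y\in A}\nabla_y$. We call $t(A)=\mathbb E\nabla_AF$ the *kernel* of $F$ under the law considered. We have $T_f=\sum_{B\subset\eta}h(B)$ with $h(B)=\int f(B+\cdot)\exp_*(-\kappa)$, and hence $\nabla_AT_f=T_{f(A+\cdot)}$. The kernel of $T_f$ is therefore $f$ under $P$, and under $P'$ it is

$$Lf(A)=\int f(A+A')\,Y(A')\,dA'. \tag{10}$$

*Tools.* We use four facts about a Poisson process $\xi$ with $\sigma$-finite intensity $\nu$; see Last and Penrose [16], Chapters 4, 18 and 20. Here $F$ is square integrable, and $D_BF$ is the change in $F$ when $B$ is added to $\xi$.

- *Mecke's formula.* For $h\ge0$, the expected sum of $h(B_1,\dots,B_j,\xi-\sum_i\delta_{B_i})$ over tuples of distinct points of $\xi$ is $\int\mathbb Eh(B_1,\dots,B_j,\xi)\,d\nu^{\otimes j}$.
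- *The Fock space identity.* $\operatorname{Var}F=\sum_{j\ge1}\frac1{j!}\int(\mathbb ED_{B_1}\cdots D_{B_j}F)^2\,d\nu^{\otimes j}$.
- *The Poincaré inequality.* $\operatorname{Var}F\le\int\mathbb E(D_BF)^2\,d\nu$.
- *The Harris–FKG inequality.* Two events that are preserved by deleting a point of $\xi$ are nonnegatively correlated.

Define $S\varphi(B)=\sum_{\emptyset\ne A\subset B}\varphi(A)$. For functions of $\eta$ we have $D_B=\sum_{\emptyset\ne A\subset B}\nabla_A$. With $t_j(A_1,\dots,A_j)=t(A_1+\dots+A_j)$, the Fock space identity becomes

$$\operatorname{Var}F=\sum_{j\ge1}\frac1{j!}\int(S^{\otimes j}t_j)^2\prod_{i\le j}\nu(B_i)\,dB_i. \tag{11}$$

The terms of (11) all involve the same function $t$, because $F$ does not see the clusters. Our variance bounds, from above and from below, rest on this fact.

**3. Singularity, absolute continuity and Hellinger distance.** The criteria of this section are collected in Table 1. It is convenient to work with

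$$\bar\kappa=\kappa+\kappa',\qquad Z=\exp_*(\kappa\vee\kappa'),\qquad G(z)=\int z^{|A|}\frac{\Delta^2}{Z}.$$

Note that $G(\theta z)\le\theta G(z)$ for $\theta\le1$.

LEMMA 1. *If $F$ is a polynomial in the counts and has kernel $t$, then*

$$\operatorname{Var}F\le\int_{A\ne\emptyset}(2M)^{|A|}t^2\rho .$$

PROOF. By the Cauchy–Schwarz inequality, $\nu\le\kappa$ and (8),

$$\int(S\varphi)^2\nu\le\int_{A\neq\emptyset}2^{|A|}\varphi(A)^2\int2^{|A'|}\nu(A+A')\,dA'\,dA\le\int(2M)^{|A|}\varphi^2\kappa .$$

Apply this in each variable of (11), and sum over $j$ by (6). □

Call $A$ *bad* if $Z(A)>2^{|A|+1}\rho(A)$.

LEMMA 2. *For $0<z\le2$,*

$$\int_{\mathrm{bad}}z^{|A|}\bar\kappa\le12\,G(Mz) \tag{12}$$

*and*

$$J(z)\le\int z^{|A|}\frac{\Delta^2}{\rho+\kappa'}\le14\,G(Mz). \tag{13}$$

*Moreover, $G(z)\le2J(z)$ for all $z>0$.*

PROOF. Let $v(B)=\kappa'(B)/Z(B)$ if $\kappa'(B)>2\kappa(B)$, and $v(B)=0$ otherwise. The partitions of $A$ all of whose blocks satisfy $\kappa'\le2\kappa$ contribute at most $2^{|A|}\rho(A)$ to $Z(A)$. By (7), the others contribute at most $Z(A)\sum_{B\subset A}v(B)$. Hence $\sum_{B\subset A}v(B)>1/2$ for every bad $A$. Also $\bar\kappa v\le6\Delta^2/Z$. By (8),

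$$\int_{\mathrm{bad}}z^{|A|}\bar\kappa\le2\int z^{|B|}v(B)\int z^{|A'|}\bar\kappa(B+A')\,dA'\,dB\le12\,G(Mz).$$

The ratio $\Delta^2/(\rho+\kappa')$ is at most $\bar\kappa$ everywhere, and at most $2^{|A|+1}\Delta^2/Z$ if $A$ is not bad. This gives the second inequality in (13). The remaining claims follow from $\rho+\kappa'\le\rho+\rho'\le2Z$. □

PROPOSITION 1. *Let $z=1/(4M^2)$. Let $f=z^{|A|}\Delta/Z$ for $1\le|A|\le m$, and $f=0$ otherwise. Let $G_m$ be $G$ with the integral restricted to $|A|\le m$. Then*

$$\mathbb ET_f=0,\qquad\mathbb E'T_f\ge\tfrac12G_m(z),\qquad\max(\operatorname{Var}T_f,\operatorname{Var}'T_f)\le G_m(z).$$

PROOF. Put $u=|\Delta|/Z$, so that $\bar\kappa u^2\le2\Delta^2/Z$. By (8), for $x>0$ and $0<y\le2$,

$$\int_{|A|\le m}\bar\kappa(A)\sum_{\emptyset\ne B\subset A}x^{|B|}y^{|A-B|}u(B)^2\,dA\le2\,G_m(Mx). \tag{14}$$

*The mean.* We have $\mathbb ET_f=f(\emptyset)=0$ and $\mathbb E'T_f=G_m(z)+\int f(Y-\Delta)$. The difference $Y-\Delta$ is a sum over partitions with at least two blocks. From $|\Delta|\le\kappa\vee\kappa'$ and (7),

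$$|Y-\Delta|(A)\le Z(A)\sum_{\{B_1,B_2\}}u(B_1)u(B_2),$$

where the sum is over unordered pairs of disjoint nonempty subsets of $A$. Now use

$$2u(B_1)u(B_2)\le z^{(|B_1|-|B_2|)/2}u(B_1)^2+z^{(|B_2|-|B_1|)/2}u(B_2)^2 .$$

Given $B_1$, there are at most $2^{|A-B_1|}$ choices of $B_2$. Therefore

$$|f(Y-\Delta)|(A)\le\tfrac12\bar\kappa(A)\sum_{\emptyset\ne B\subset A}z^{3|B|/2}(2\sqrt z)^{|A-B|}u(B)^2 .$$

By (14), $\int|f(Y-\Delta)|\le G_m(Mz^{3/2})\le G_m(z)/2$.

*The variances.* Lemma 1 gives $\operatorname{Var}T_f\le G_m(2Mz^2)\le G_m(z)$.

Under $P'$, write the kernel (10) as $f+e$, where $e$ collects the terms with $A'\ne\emptyset$. For such $A'$ we have $|Y(A')|\le Z(A')\sum_{\emptyset\ne B\subset A'}u(B)$. By (7), for $A\ne\emptyset$,

$$Z(A)\,|e(A)|\le\int_{|A+A'|\le m}z^{|A+A'|}\,\bar\kappa(A+A')\sum_{\emptyset\ne B\subset A'}u(B)\,dA' .$$

By (8), the measure $\bar\kappa(A+A')\,dA'$ times counting measure on $B\subset A'$ has mass at most $2M^{|A|}Z(A)$. The Cauchy–Schwarz inequality gives

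$$Z(A)\,e(A)^2\le2M^{|A|}\int_{|A+A'|\le m}z^{2|A+A'|}\,\bar\kappa(A+A')\sum_{\emptyset\ne B\subset A'}u(B)^2\,dA' .$$

Multiply by $(2M)^{|A|}$, integrate over $A$, and apply (14) with $x=z^2$ and $y=(2M^2+1)z^2$. We get $\int_{A\ne\emptyset}(2M)^{|A|}e^2Z\le4G_m(Mz^2)$. By Lemma 1,

$$\operatorname{Var}'T_f\le2G_m(2Mz^2)+8G_m(Mz^2)\le12Mz\,G_m(z)\le G_m(z).\qquad\square$$

3.1. *Bounded clusters.* In the statements below, $E$ is again a general space.

THEOREM 1. *Let $P,P'\in\mathcal K(r,M)$.*

1. *$P$ and $P'$ are singular if and only if $J=\infty$.*
2. *$P\ll P'$ if and only if $J<\infty$ and $\rho_j\ll\rho_j'$ for all $j\le r$.*

THEOREM 2. *For $P,P'\in\mathcal K(r,M)$,*

$$c\min(1,J)\le H^2(P,P')\le C\min(1,J).$$

PROOF OF SINGULARITY AND OF THE FIRST INEQUALITY. Let $z$ and $f$ be as in Proposition 1. Given $n$ copies of $\eta$, reject $P$ when the average of $T_f$ exceeds $G_m(z)/4$. Apply Chebyshev's inequality, let $m\to\infty$, and use (13). In both classes this gives

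$$\mathrm{TV}(P^{\otimes n},P'^{\otimes n})\ge1-\frac{32}{nG(z)}\ge1-\frac{448}{nJ(z/M)}. \tag{15}$$

The inequality between the outer terms passes to general $E$. If $J(z/M)=\infty$, it shows that $P\perp P'$. If $0<J(z/M)<\infty$, take $n=\lceil896/J(z/M)\rceil$. Since $\mathrm{TV}(P^{\otimes n},P'^{\otimes n})^2\le nH^2(P,P')$, we obtain

$$H^2(P,P')\ge c\min(1,J(c)). \tag{16}$$

In $\mathcal K(r,M)$ the series (5) has at most $r$ terms, so $J(c)$, $J$ and $J(C)$ are comparable. The other assertions are proved in Section 5. □

COROLLARY 1. *Let $P'\in\mathcal K(r,M)$ have intensity $\mu$ and cumulant measures $\kappa'_j=k_j\,\mu^{\otimes j}$. Then $P'$ is equivalent to the Poisson law with intensity $\mu$ if*

$$\sum_{j=2}^r\int\min(k_j,k_j^2)\,d\mu^{\otimes j}<\infty,$$

*and it is singular to that law otherwise.*

PROOF. Let $P$ be the Poisson law. Then $\rho_j=\mu^{\otimes j}$, which is equivalent to $\rho_j'$. At $z=1$, the middle term of (13) is $\sum_{j\ge2}\frac1{j!}\int k_j^2/(1+k_j)\,d\mu^{\otimes j}$. It is the limit of its finite approximations, as $J$ is, so it is comparable to $J$ by Lemma 2. Apply Theorem 1. □

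REMARK 1. The second condition in (3) cannot be omitted. Take $E=\mathbb N$. Under $P$, put double points at site $i$ at rate $i+1$. Under $P'$, put double points there at rate $i$ and single points at rate 2. The first cumulants agree, the second cumulants differ by 2 at $(i,i)$, and $\rho_2(\{(i,i)\})\ge4(i+1)^2$. Hence $J<\infty$. However, all counts are even under $P$, while infinitely many are odd almost surely under $P'$.

3.2. *Unbounded clusters.* Here the relevant quantity is the radius of convergence of (5).

THEOREM 3. *There are $c,C>0$, depending only on $M$, such that for $P,P'\in\mathcal E(M)$,*

$$c\min(1,J(c))\le H^2(P,P')\le C\,J(C).$$

*If $J(c)=\infty$, the laws are singular. If $J(C)<\infty$, they are not singular, and $P\ll P'$ if and only if $\rho_j\ll\rho_j'$ for all $j$.*

The first inequality is (16), and singularity follows from (15). The rest is proved in Section 5. The theorem does not decide the case in which the radius of convergence lies between $c$ and $C$. That case does not occur in the following example.

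COROLLARY 2. *Let $g$ be a bounded density on $\mathbb R^k$, let $h(v)=\int g(y)g(y+v)\,dy$, and let $\lambda$ be a bounded positive function. Take Poisson parents with intensity $dx/\lambda(x)$. Let a parent at $x$ have Poisson offspring with intensity $\lambda(x)g(\cdot-x)$. The offspring process is equivalent to the unit Poisson process if*

$$\iint\lambda(x)\lambda(x')\,h(x-x')^2\,dx\,dx'<\infty,$$

*and it is singular to it otherwise.*

PROOF. The cumulant densities are $k_j(y)=\int\lambda(x)^{j-1}\prod_ig(y_i-x)\,dx$. Thus $k_1=1$, $k_2$ is bounded, and the moment measures are equivalent to Lebesgue measure. For $j\ge2$,

$$\|k_j\|_2^2=\iint(\lambda(x)\lambda(x'))^{j-1}h(x-x')^j\,dx\,dx'\le(\|\lambda\|_\infty^2\|g\|_\infty)^{j-2}\|k_2\|_2^2 .$$

So $J(z)$ is finite for all $z$ if $k_2\in L^2$, and infinite for all $z$ otherwise. Apply Theorem 3. □

For $\lambda(x)=(1+|x|)^{-\alpha}$, the condition reads $\alpha>k/2$. If the clusters were observed, the two laws would be singular for all $\alpha\le k$, since infinitely many clusters then have two or more points.

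TABLE 1. *Criteria for Poisson cluster processes*

| Class | Singular | Not singular | $H^2(P,P')$ |
|---|---|---|---|
| $\mathcal K(r,M)$ | $J=\infty$ | $J<\infty$ | of order $\min(1,J)$ |
| $\mathcal E(M)$ | $J(c)=\infty$ | $J(C)<\infty$ | between $c\min(1,J(c))$ and $CJ(C)$ |

**4. Goodness-of-fit tests.** Let $|E|=d\ge r$. The following rate does not depend on the intensities, which may be so large that every site receives many clusters.

THEOREM 4. *Let $M\ge9$. There is $\varepsilon_0=\varepsilon_0(r,M)>0$ such that, for $0<\varepsilon\le\varepsilon_0$,*

$$c\,\frac{d^{r/2}}{\varepsilon^2}\le\sup_{P\in\mathcal K(r,M)}n^*(P,\varepsilon)\le C\,\frac{d^{r/2}}{\varepsilon^2}.$$

The test estimates a squared norm by the off-diagonal products of deconvolved observations, a construction used by Butucea [5] in the convolution model. Its first step adds a small uniform component, as Daskalakis, Kamath and Wright [7] do for discrete distributions.

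PROOF OF THE UPPER BOUND. Let $\varepsilon\le1$. Add to each observation an independent cluster process with $\nu_0(B)=\varepsilon^2d^{-|B|}/64$ for $1\le|B|\le r$. The total rate of $\nu_0$ is at most $\varepsilon^2/32$, so each law moves by at most $\varepsilon/4$ in Hellinger distance. The new laws remain in $\mathcal K(r,M)$, since $\kappa_0\le e\nu_0$ and superposition acts on $\rho$ and $\rho^\circ$ by convolution. We may thus assume that

$$\rho(A)\ge\varepsilon^2d^{-|A|}/64\qquad(1\le|A|\le r), \tag{17}$$

and that the alternatives satisfy $H\ge\varepsilon/2$.

For $j\le r$, let $\langle x,x'\rangle_j=\int_{1\le|A|\le j}xx'/\rho$. Put $q_j=\langle Y,Y\rangle_j$ and $q_0=0$. An unbiased estimator of $q_j$ is

$$U_j=\frac1{n(n-1)}\sum_{a\ne b}\langle X(\eta_a),X(\eta_b)\rangle_j .$$

*The signal.* Inverting $Y=\exp_*\Delta$ gives

$$\Delta(A)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{B\in\pi}Y(B).$$

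By (6) and (7), $J\le\int\Delta^2/\rho\le C(q_r+q_r^r)$. Theorem 2 then shows that $q_r\ge c_1\varepsilon^2$ for every alternative, where $c_1=c_1(r,M)\le1$. We reject $P$ when $\max_{j\le r}U_j\ge c_1\varepsilon^2/2$.

*The variance.* Fix $P'$, possibly equal to $P$, and an index $j$ with $q_{j-1}\le1$. Let $\Gamma$ be the covariance operator of $X$ under $P'$ for the inner product $\langle\cdot,\cdot\rangle_j$. Hoeffding's decomposition gives

$$\operatorname{Var}'U_j\le\frac4n\,q_j\|\Gamma\|_{\mathrm{HS}}+\frac4{n^2}\|\Gamma\|_{\mathrm{HS}}^2 . \tag{18}$$

Let $f$ be supported on $1\le|A|\le j$. By (10) and Lemma 1,

$$\langle\rho f,\Gamma(\rho f)\rangle_j=\operatorname{Var}'T_f\le C\int_{A\ne\emptyset}(Lf)^2\rho' .$$

For $A\ne\emptyset$, only configurations with $|A'|\le j-1$ contribute to (10). The Cauchy–Schwarz inequality and (7) therefore give

$$\int_{A\ne\emptyset}(Lf)^2\rho\le(1+q_{j-1})\iint f(A+A')^2\rho(A)\rho(A')\,dA\,dA'\le2^{r+1}\int f^2\rho .$$

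Thus $\Gamma$ is unitarily equivalent to a nonnegative operator bounded above by $CL^*\Theta L$. Here $\|L\|\le C$, and $\Theta$ is multiplication by $\rho'/\rho$ on $1\le|A|\le j$.

Since $\rho'=\rho*Y$, (7) gives $\rho'(A)/\rho(A)\le\sum_{B\subset A}|Y(B)|/\rho(B)$. With (17), this yields

$$\|\Gamma\|_{\mathrm{HS}}^2\le C\int_{|A|\le j}\Big(\frac{\rho'}\rho\Big)^2\le Cd^r+C\int_{1\le|B|\le j}d^{r-|B|}\frac{Y^2}{\rho^2}\le Cd^r\Big(1+\frac{q_j}{\varepsilon^2}\Big). \tag{19}$$

*The errors.* Put $w=d^{r/2}/(n\varepsilon^2)$. Under $P$ all $q_j$ vanish. By (18), (19) and Chebyshev's inequality, the test rejects with probability at most $Cw^2$.

Under an alternative, take the least $j$ with $q_j\ge c_1\varepsilon^2$. Then $q_{j-1}\le1$, and (19) gives $\|\Gamma\|_{\mathrm{HS}}\le Cd^{r/2}q_j/\varepsilon^2$. Hence $U_j<q_j/2$ has probability at most $C(w+w^2)$. The two errors add up to at most $1/2$ when $w$ is a small constant. □

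**5. Lower bounds.** We join the two laws by the cluster processes $P_s$ with intensities $\nu_s=(1-s)\nu+s\nu'$, $0\le s\le1$. The main step is a converse of Lemma 1 that holds for every bounded statistic. It bounds the variance from below by keeping part of an orthogonal expansion in the latent variables. Sohn and Wein [21] use that device for low-degree polynomials.

LEMMA 3. *There is $z_0=z_0(r,M)\in(0,1]$ with the following property. If $s\le1/2$ and $F$ is bounded, with kernel $t$ under $P_s$, then*

$$\int_{1\le|A|\le r}z_0^{|A|}\,t^2\rho\le\operatorname{Var}_sF .$$

PROOF. Since $\nu_s\ge\nu/2$, (11) gives

$$\operatorname{Var}_sF\ge V:=\sum_{i\ge1}\frac{2^{-i}}{i!}\int(S^{\otimes i}t_i)^2\prod_{l\le i}\nu(B_l)\,dB_l .$$

*The class $\mathcal K(r,M)$.* Let $a_j=\int_{|A|=j}t^2\rho$. By (3) and (6), for $j\le r$,

$$a_j\le M^j\sum_{i\le j}\frac1{i!}\int_{|B_1|+\dots+|B_i|=j}t(B_1+\dots+B_i)^2\prod_{l\le i}\nu(B_l)\,dB_l .$$

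Write

$$t(B_1+\dots+B_i)=S^{\otimes i}t_i(B_1,\dots,B_i)-\sum t(A_1+\dots+A_i),$$

where the sum is over nonempty $A_l\subset B_l$ of total size less than $j$. The right side has at most $2^j$ terms, and we apply the Cauchy–Schwarz inequality to them. Integrating out each $B_l-A_l$ replaces $\nu(B_l)$ by at most $\kappa(A_l)$. By (6),

$$a_j\le(2M)^j\,(2^jV+a_1+\dots+a_{j-1}).$$

Induction on $j$ gives $a_1+\dots+a_r\le CV$.

*The class $\mathcal E(M)$.* Möbius inversion gives $\varphi(A)=\sum_{\emptyset\ne B\subset A}(-1)^{|A-B|}S\varphi(B)$ for $A\neq\emptyset$. Take $z_0=1/(4M)$. By the Cauchy–Schwarz inequality and (4),

$$\int z_0^{|A|}\varphi^2\kappa\le\int_{B\neq\emptyset}(2z_0)^{|B|}S\varphi(B)^2\int(2z_0)^{|A'|}\kappa(B+A')\,dA'\,dB\le\frac12\int(S\varphi)^2\nu .$$

Apply this in each variable of $V$, and sum by (6). □

PROPOSITION 2. *In both classes, for general $E$ and $s,s'\in[0,1]$,*

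$$\mathrm{TV}(P_s,P_{s'})\le C\,|s-s'|\,\big(\sqrt{J(C)}+J(C)\big).$$

PROOF. The reduction of Section 2 is linear in $\nu$, so we may take $E$ finite. Let $0\le F\le1$ have kernel $t$ under $P_s$. The measures $\nu$ and $\nu'$ are finite, and differentiation of the Poisson probabilities gives

$$\frac d{ds}\mathbb E_sF=\int(\nu'-\nu)(B)\,\mathbb E_sD_BF\,dB=\int\Delta\,t .$$

The rearrangement is justified by $|t(A)|\le2^{|A|}$ and (8).

Let $s\le1/2$. By (12), the bad configurations contribute at most $12G(2M)$ in absolute value. On the others, $\rho\ge2^{-|A|-1}Z$. By the Cauchy–Schwarz inequality and Lemma 3, they contribute at most

$$\Big(\int_{\mathrm{not\ bad}}z_0^{-|A|}\frac{\Delta^2}\rho\Big)^{1/2}(\operatorname{Var}_sF)^{1/2}\le\sqrt{2G(2/z_0)} .$$

For $s\ge1/2$, exchange $P$ and $P'$, which leaves $G$ unchanged. Integrate in $s$ and use $G\le2J$. □

PROOF OF THE SECOND INEQUALITY IN THEOREMS 2 AND 3. A sample of $n$ copies of $\eta$ is a cluster process on $n$ disjoint copies of $E$. It lies in the same class, and its functional (5) is $nJ(z)$. By Proposition 2, there is $c_2>0$ such that $\mathrm{TV}(P^{\otimes n},P'^{\otimes n})\le1/2$ whenever $nJ(C)\le c_2$. For such $n$,

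$$(1-H^2/2)^n\ge1-\mathrm{TV}(P^{\otimes n},P'^{\otimes n})\ge1/2,$$

so $H^2\le2/n$. If $0<J(C)\le c_2$, take $n=\lfloor c_2/J(C)\rfloor$. If $J(C)=0$, let $n\to\infty$. If $J(C)>c_2$, use $H^2\le2$. □

When $J(C)$ is finite but large, Proposition 2 alone does not exclude singularity. We need a zero–one law, which we prove on a general space $E$. Call a cluster law *regular* if $\kappa_j\ll\rho_j^\circ$ for all $j$. Since $\rho_i^\circ\otimes\rho_j^\circ\le\rho_{i+j}^\circ$, a regular law satisfies $\rho_j\ll\rho_j^\circ$ for all $j$. Both classes consist of regular laws.

For an event $\mathcal N$, let $\mathcal N^\uparrow$ be the set of configurations that fall into $\mathcal N$ after the deletion of finitely many points, possibly none.

LEMMA 4. *Let $P'$ be a regular cluster law.*

1. *If $P'(\mathcal N)=0$, then $P'(\mathcal N^\uparrow)=0$.*
2. *If $P$ is a cluster law with $\nu_j\ll\rho_j'$ for all $j$, then $P\ll P'$ or $P\perp P'$.*

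PROOF. Let $P'(\mathcal N)=0$. Mecke's formula gives $\int P'(\eta+B_1+\dots+B_i\in\mathcal N)\,d\nu'^{\otimes i}=0$ for every $i$. By regularity,

$$P'(\eta+A\in\mathcal N)=0\quad\text{for }\rho_j'\text{-almost every }A\text{ and every }j. \tag{20}$$

A finite deletion replaces some clusters $B_1,\dots,B_i$ by proper subsets $A_1,\dots,A_i$. By Mecke's formula, the expected number of such deletions that lead into $\mathcal N$ is

$$\frac1{i!}\int\sum_{A_l\subsetneq B_l}P'(\eta+A_1+\dots+A_i\in\mathcal N)\,d\nu'^{\otimes i}.$$

Under $\nu'$, almost every $B$ has no nonempty subset in a given $\kappa'$-null set. Products of the measures $\kappa'_j$ are dominated by the corresponding moment measure. The integral therefore vanishes by (20), which proves part 1.

For part 2, take from the Lebesgue decomposition a $P'$-null event $\mathcal N$ outside which $P$ is absolutely continuous with respect to $P'$. By (20), $P(\eta\notin\mathcal N,\ \eta+B\in\mathcal N)=0$ for $\nu$-almost every $B$. In the other direction, Mecke's formula gives

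$$\int P(\eta\in\mathcal N,\ \eta+B\notin\mathcal N)\,\nu(dB)=\mathbb E\sum_{B\in\xi}\mathbf 1\{\eta-B\in\mathcal N,\ \eta\notin\mathcal N\}.$$

This vanishes, because $P(\mathcal N^\uparrow\setminus\mathcal N)=0$ by part 1. Thus $D_B\mathbf 1_{\mathcal N}=0$ almost everywhere. By the Poincaré inequality, $P(\mathcal N)$ is 0 or 1. □

END OF THE PROOF OF THEOREMS 1 AND 3. Suppose that $J(C)<\infty$. For $0<s<1$ the law $P_s$ is regular, and $\nu_{s'}\ll\nu_s$ for all $s'\in[0,1]$. By Proposition 2, $P_s$ and $P_{s'}$ are not singular once $|s-s'|$ is below a fixed positive number. Lemma 4 then gives $P_{s'}\ll P_s$. After finitely many steps we obtain $P\ll P_{1/2}$ and $P'\ll P_{1/2}$.

Assume that $P\perp P'$, and choose $\mathcal N$ with $P(\mathcal N)=0$ and $P'(\mathcal N^c)=0$. The complements of $\mathcal N^\uparrow$ and $(\mathcal N^c)^\uparrow$ are disjoint, and both are preserved by deleting a cluster. By Lemma 4 they have probability one under $P$ and $P'$, respectively. Hence both have positive probability under $P_{1/2}$. This contradicts the Harris–FKG inequality, so $P$ and $P'$ are not singular.

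If in addition $\rho_j\ll\rho_j'$ for all $j\le r$, then $\nu_j\ll\rho_j'$ for all $j$, and Lemma 4 gives $P\ll P'$.

Conversely, let $P\ll P'$. A set of $j$-tuples that is almost surely avoided under $P'$ is also avoided under $P$, so $\rho_j\ll\rho_j'$. The two laws are not singular, so in $\mathcal K(r,M)$ we have $J<\infty$ by (15). □

PROOF OF THE LOWER BOUND IN THEOREM 4. We use the random sign construction of Ingster and Suslina [13] and Paninski [18]. Let $\nu(B)=d^{-|B|}$ for $1\le|B|\le r$. For signs $\sigma_B$ indexed by the $r$-element subsets of $E$, let $\nu_\sigma(B)=(1+\gamma\sigma_B)\,d^{-r}$, where $0<\gamma\le1/2$. Put $\nu_\sigma=\nu$ on all other configurations.

Since $\kappa_\sigma\le3e\,\nu_\sigma$, all these laws belong to $\mathcal K(r,9)$. On configurations of size $r$ we have $\rho+\rho_\sigma\le Cd^{-r}$. Hence $J\ge c\binom dr\gamma^2d^{-r}\ge c\gamma^2$. By Theorem 2, $H(P,P_\sigma)\ge\varepsilon$ for every $\sigma$ if $\gamma=C_1\varepsilon$ with $C_1=C_1(r,M)\ge1$ large enough. Take $\varepsilon_0=1/(2C_1)$.

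Revealing the clusters can only help the test. The informative data are then $\binom dr$ independent Poisson counts with means $nd^{-r}(1+\gamma\sigma_B)$. For independent uniform signs, the $\chi^2$ divergence of the mixture from the null law is

$$\cosh(nd^{-r}\gamma^2)^{\binom dr}-1\le\exp\big(n^2\gamma^4d^{-r}/2\big)-1 .$$

This is less than 1 when $n\le d^{r/2}/\gamma^2$. The total variation distance is then less than $1/2$, so the two errors of any test add up to more than $1/2$. □
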